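\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem*{definition*}{\sc Definition}
\newtheorem{example}{\bf Example}
\newtheorem{remark}{\bf Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbf F^{\scriptscriptstyle 1/2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Brownian motion with weakly form-bounded drift]{Brownian motion with weakly form-bounded drift: existence for $\delta<1$, uniqueness and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation $dX(t)=-b(X(t))dt+\sqrt2\,dW(t)$ in $\R^d$, $d\geq3$, has a Feller family of weak solutions whenever $b$ is weakly form-bounded with bound $\delta<1$. Earlier results required $\delta=O(d^{-3/2})$. These solutions are unique among those satisfying a Krylov-type estimate, and $1$ is the best dimension-free constant for which solutions of that class exist. Without the estimate, uniqueness in law can fail at every starting point, however small $\delta$ is. For small drifts in the critical Morrey class $M_p$ we locate the threshold: unconditional uniqueness holds if $p>d-1$ and can fail if $p<d-1$.
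\end{abstract}

\maketitle

Throughout, $d\geq3$. We write $\langle f\rangle:=\int_{\R^d}f\,dx$, $\|\cdot\|_p$ for the norm of $L^p=L^p(\R^d)$, $p':=p/(p-1)$, and $\|\nu\|$ for the total variation of a measure. The space $H^s$ has the norm $\|(1-\Delta)^{s/2}f\|_2$, and $C_\infty$ consists of the continuous functions tending to $0$ at infinity. $B_r(z)$ is an open ball, $B_r:=B_r(0)$, and $\fint$ denotes an average. Put $\Lambda(b):=-\Delta+b\cdot\nabla$.

\medskip

\textbf{1.~}Given a Borel vector field $b:\R^d\to\R^d$, consider the stochastic differential equation (SDE)
\begin{equation}
\label{sde}
X(t)=x-\int_0^tb(X(s))ds+\sqrt2\,W(t),\qquad t\geq0.
\end{equation}
A weak solution is a continuous adapted process $X$ and a Brownian motion $W$, on some filtered probability space, such that a.s.\ $\int_0^t|b(X(s))|ds<\infty$ for all $t$ and \eqref{sde} holds.

\begin{definition*}
We write $b\in\F_\delta$, and call $b$ \textit{weakly form-bounded}, if $|b|\in L^1_\loc$ and, for some $\lambda>0$,
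\begin{equation}
\label{wfb}
\langle|b|\varphi^2\rangle\leq\delta\|(\lambda-\Delta)^{\frac14}\varphi\|_2^2,\qquad\varphi\in H^{1/2}.
\end{equation}
We write $b\in\mathbf M_{p,\eps}$ if $b=b_1+b_2$, where $b_2$ is bounded and
$$
\|b_1\|_{M_p}:=\sup_{z\in\R^d,\,r>0}r\Big(\fint_{B_r(z)}|b_1|^p\Big)^{1/p}\leq\eps.
$$
\end{definition*}

The class $\F_\delta$ contains the Kato class of \cite{BC}. It also contains the form-bounded class $\mathbf F_{\delta^2}$, defined by $\|b\varphi\|_2\leq\delta\|(\lambda-\Delta)^{1/2}\varphi\|_2$. One has $\mathbf M_{p,\eps}\subset\F_{C\eps}$ if $p>1$, and $\mathbf M_{p,\eps}\subset\mathbf F_{C\eps^2}$ if $p>2$.

Kinzebulatov and Semenov \cite{KS} constructed a weak solution of \eqref{sde}, for every $x$, when $b\in\F_\delta$ and
$$
m_d\delta<\frac{4(d-2)}{(d-1)^2},\qquad m_d=\pi^{\frac12}(2e)^{-\frac12}d^{\frac d2}(d-1)^{\frac{1-d}2}.
$$
This forces $\delta=O(d^{-3/2})$. For the smaller class $\mathbf F_\delta$, existence has since been proved under the dimension-free condition $\delta<4$ \cite{KS2,KV}. Those proofs use energy inequalities which are not available in $\F_\delta$, where $|b|$ need not be in $L^2_\loc$. For $\F_\delta$ the condition has remained dimension-dependent, see \cite{Ki} and the discussion in \cite[Sect.\,1]{KV}.

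\medskip

\textbf{2.~}Call $\{b_n\}$ an \textit{admissible approximation} of $b$ if the $b_n$ are bounded Borel fields, $b_n\to b$ in $L^1_\loc$, and all $b_n$ satisfy \eqref{wfb} with common constants $\delta_1<1$ and $\lambda_1$. For $b\in\F_\delta$, $\delta<1$, an example is $b_n=\one_{\{|b|\leq n\}}b$. Let $\PP^n_x$ be the law of the solution of \eqref{sde} with drift $b_n$.

\begin{theorem}[Main result]
\label{thm1}
Let $b\in\F_\delta$, $\delta<1$. There is a Feller semigroup $T^t$ whose Markov process $\{\PP_x\}$ lives on $C([0,\infty[,\R^d)$ and has the following properties for every $x\in\R^d$.

\smallskip

{\rm(\textit{i})} For every admissible approximation, $e^{-t\Lambda(b_n)}\to T^t$ strongly in $C_\infty$, locally uniformly in $t$, and $\PP_x^n\to\PP_x$ weakly.

\smallskip

{\rm(\textit{ii})} $\PP_x$ is the law of a weak solution of \eqref{sde}, and $\sup_x\E_x\int_0^t|b(X(s))|ds<\infty$.

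\smallskip

{\rm(\textit{iii})} For all $0<s<T$ there is a constant $C_{s,T}$, independent of $x$, such that
\begin{equation}
\label{K}
\tag{$K$}
\E_x\int_s^TF(X(t))dt\leq C_{s,T}\|F\|_{H^{-1/2}}\quad\text{for all Borel }0\leq F\in H^{-1/2}.
\end{equation}

{\rm(\textit{iv})} Every weak solution of \eqref{sde} that satisfies \eqref{K}, with some constants $C_{s,T}$, has the law $\PP_x$.
\end{theorem}

No dimension-free constant larger than $1$ is possible in Theorem \ref{thm1}.

\begin{example}
\label{ex}
Let $b(x)=c|x|^{-2}x$. By the Kato--Herbst inequality \cite{H}, $b\in\F_{ch_d}$, where $h_d=\frac12\Gamma(\frac{d-1}4)^2\Gamma(\frac{d+1}4)^{-2}\sim2/d$.

1) Let $\frac{d-1}2<c<d$. By the occupation times formula, a weak solution spends zero time at the origin. By It\^o's formula, $|X|^2/2$ is then a squared Bessel process of dimension $d-c$. So for $t>0$ the density of $|X(t)|$ near $0$ is comparable to $r^{d-c-1}$. The function $F=|y|^{c-d}\one_{B_1}$ lies in $L^{2d/(d+1)}\subset H^{-1/2}$, but $\E F(X(t))=\infty$. Hence no weak solution satisfies \eqref{K}. Thus, for each $\delta>1$, Theorem \ref{thm1} is false in all large dimensions.

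2) If $c\geq d$, there is no weak solution starting at $0$ \cite[Example 1]{KS}. Thus, for each $\delta>2$, even existence fails in all large dimensions.
\end{example}

\textbf{3.~}For form-bounded, Morrey and weak $L^d$ drifts, the known uniqueness theorems are conditional, as is (\textit{iv}). They compare either limits of approximations \cite[Remark 1]{KS}, or solutions that obey a Krylov-type estimate \cite{Ki,Kr1,LZ,RZ}. For $|b|\in L^d$ such an estimate holds automatically \cite{Kr1}; see \cite{Kr2} for time-dependent criteria. The next two theorems determine, up to the endpoint, on which part of the Morrey scale the condition can be dropped.

\begin{theorem}
\label{thm2}
There is a vector field $b$ which belongs to $\mathbf M_{p,\eps}$ for all $1<p<d-1$ and all $\eps>0$, and has the following property. For every $x\in\R^d$, SDE \eqref{sde} has two weak solutions with different laws, both satisfying $\E\int_0^t|b(X(s))|ds<\infty$ for all $t$.
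\end{theorem}

This $b$ lies in $\F_\delta$ for every $\delta>0$ and, if $d\geq4$, in $\mathbf F_\delta$ for every $\delta>0$. The counterexamples to weak uniqueness in \cite{LR,RZZ} concern super-critical classes.

\begin{theorem}
\label{thm3}
Let $d-1<p\leq d$. There is $\eps=\eps(d,p)>0$ such that, if $b\in\mathbf M_{p,\eps}$, then Theorem \ref{thm1} applies and, for every $x$, all weak solutions of \eqref{sde} have the law $\PP_x$.
\end{theorem}

In particular, uniqueness in law is unconditional for drifts of small weak $L^d$ norm.

\begin{remark}
Two questions are not settled here. The first is the endpoint $p=d-1$. The second is the best dimension-free bound on $\delta$ for existence alone, without \eqref{K}. By Theorem \ref{thm1} and Example \ref{ex}, it lies in $[1,2]$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm1} replaces the $L^p$ theory used in \cite{KS} by Semenov's $L^2$ estimate \cite{S}, Stampacchia's truncation \cite{St}, and a hitting estimate of Krylov--Safonov type \cite{KrS}. The main point is to obtain the hitting estimate without smallness of the drift (Lemma \ref{hit}).

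Theorem \ref{thm2} is proved by convex integration with the concentrated Mikado flows of \cite{MS}. Passing from positive densities to trajectories by superposition is an idea used in \cite{BCD,LR}. What makes the drift critically small here is that the diffusive error is orthogonal to the main flux, and so costs only its square.

Theorem \ref{thm3} rests on Lemma A below. Its proof borrows an idea of Stolyarov \cite{Sto}: smoothing decreases the $L^1$ norm of a vector measure, and where it decreases little the measure is almost unidirectional.
\end{remark}

\section{Preliminaries}

For bounded Borel $b$, SDE \eqref{sde} is weakly well posed and defines a Feller process, which spends zero time in Lebesgue null sets. It\^o's formula holds for it on $W^{2,q}_\loc$, $q>d$. For any $b$, a solution of the martingale problem for $-\Lambda(b)$ on $C_c^\infty$, with continuous paths and $\int_0^t|b(X(s))|ds<\infty$, is a weak solution by localization and L\'evy's theorem.

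We use three inequalities for Morrey weights $V\geq0$. If $1<q<p\leq d$, then \cite{A2,CF}
\begin{equation}
\label{adams1}
\langle V\varphi^2\rangle\leq C\|V\|_{M_p}\|(-\Delta)^{\frac14}\varphi\|_2^2,\qquad\|V\varphi\|_q\leq C\|V\|_{M_p}\|\nabla\varphi\|_q.
\end{equation}
If $1<q<p<d$, then Adams' theorem on Riesz potentials \cite{A1} gives
\begin{equation}
\label{adams2}
\|(-\Delta)^{-\frac{q-1}2}V^q\|_{M_p}\leq C\|V\|_{M_p}^q.
\end{equation}

We also use the superposition principle \cite[Theorem 2.5]{T}, in the following form. Let $g$ be a probability density with $|b|g\in L^1$ and $\Delta g+\dv(bg)=0$. Then the martingale problem for $-\Lambda(b)$ has a solution on $C([0,1],\R^d)$ all of whose one-time marginals have the density $g$.

Let $P_t(y)=c_dt(t^2+|y|^2)^{-\frac{d+1}2}$ be the Poisson kernel, and put
$$
Q_t:=P_t-t\partial_tP_t=(d+1)c_dt^3(t^2+|y|^2)^{-\frac{d+3}2}.
$$
Both are probability densities, and we use the same letters for the convolution operators. Directly from the formulas,
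\begin{equation}
\label{poisson}
\partial_tQ_t=t\Delta P_t,\qquad t|\nabla P_t|\leq CP_t,\qquad|y|Q_t\leq CtP_t,\qquad P_t\leq CP_t*Q_t,
\end{equation}
\begin{equation}
\label{harnack}
P_t(y)\leq CP_{t'}(y')\quad\text{if }\ t/2\leq t'\leq2t,\ \ |y-y'|\leq2\sqrt d\,t.
\end{equation}

\begin{lemmaA}
Let $d-1<p\leq d$. Let $g\geq0$ be a finite measure and $\nu$ a finite vector measure on $\R^d$ such that $\Delta g=\dv\nu$. Then, for every Borel $V\geq0$,
$$
\int V\,dg\leq C(d,p)\|V\|_{M_p}\|\nu\|.
$$
\end{lemmaA}

For $p=d$ this is a form of the Aleksandrov--Krylov estimate. The lemma is needed only for Theorem \ref{thm3}, and its proof is in the appendix.

\section{Proof of Theorem \ref{thm1}}

Fix an admissible approximation. After enlarging $\delta<1$ and $\lambda$, and dilating, we may assume that $b$ and all $b_n$ satisfy
\begin{equation}
\label{norm}
\langle|b|\varphi^2\rangle\leq\delta\|\varphi\|_{H^{1/2}}^2.
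\end{equation}
This condition is preserved by the rescalings $b\mapsto rb(z+r\,\cdot)$, $0<r\leq1$. In this section, constants depend only on $d$ and $\delta$.

Call $U\geq0$ a \textit{weight} if $\langle U\varphi^2\rangle\leq\|\varphi\|^2_{H^{1/2}}$ for all $\varphi$. Thus $1$, $|b|$ and $\frac12|b-b_n|$ are weights. Put $\|h\|_{q,U}:=\langle U|h|^q\rangle^{1/q}$. By testing on bump functions, and by duality,
\begin{equation}
\label{weight}
\langle U\one_{B_r(z)}\rangle\leq Cr^{d-1}\quad(r\leq1),\qquad\|Uh\|_{H^{-1/2}}\leq\|h\|_{2,U}.
\end{equation}

\begin{lemma}[cf.\ \cite{S}]
\label{L2}
For $\mu\geq1$, the operator $\mu+\Lambda(b):H^{3/2}\to H^{-1/2}$ is an isomorphism, and
$$
\|(\mu+\Lambda(b))^{-1}F\|_{H^{3/2-2\theta}}\leq(1-\delta)^{-1}\mu^{-\theta}\|F\|_{H^{-1/2}},\qquad0\leq\theta\leq\tfrac12.
$$
\end{lemma}

\begin{proof}
Put $A=\mu-\Delta$. By the Cauchy--Schwarz inequality and \eqref{norm},
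$$
|\langle(b\cdot\nabla u)v\rangle|\leq\delta\|A^{\frac14}\nabla u\|_2\|A^{\frac14}v\|_2\leq\delta\|A^{\frac34}u\|_2\|A^{\frac14}v\|_2.
$$
So $A^{-1/4}(\mu+\Lambda(b))A^{-3/4}$ differs from the identity of $L^2$ by an operator of norm at most $\delta$.
\end{proof}

In Lemmas \ref{sup}--\ref{holder} the drift $b$ is \textit{bounded} and satisfies \eqref{norm}. Put $R_\mu F(x):=\E_x\int_0^\infty e^{-\mu t}F(X(t))dt$. If $F\in L^2\cap L^\infty$, then $u=(\mu+\Lambda(b))^{-1}F$ lies in $W^{2,q}$ for all $2\leq q<\infty$, by bootstrapping in $(\mu-\Delta)u=F-b\cdot\nabla u$. Hence $u=R_\mu F$ by It\^o's formula. We denote by $\tau_B$ the exit time from $B$, and by $\sigma_A$ the first entrance time into $A$.

\begin{lemma}
\label{sup}
There is $\theta>0$ such that, for every weight $U$, all $h\geq0$ and all $\mu\geq1$,
$$
\sup_xR_\mu(Uh)(x)\leq C\mu^{-\theta}\big(\|h\|_{2,U}+\|h\|_{d,U}\big).
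$$
\end{lemma}

\begin{proof}
By monotone convergence we may take $U$ and $h$ bounded, and $h$ compactly supported. Fix $\frac2d<\vartheta<\frac2{d-1}$, and $s>\frac d2$ such that $2\theta:=1-\vartheta(s-\frac12)>0$. Interpolation between $H^{1/2}\to L^2(Udx)$ and $H^s\to L^\infty$ gives
$$
\|\varphi\|_{q,U}\leq C\|\varphi\|_{H^{3/2-2\theta}},\qquad\frac1q=\frac{1-\vartheta}2<\frac12-\frac1d.
$$
Let $v=R_\mu(Uh)$ and $k\geq0$. Stopping the process when it enters $\{v\leq k\}$, we get
$$
(v-k)_+\leq R_\mu(Uh\one_{\{v>k\}}).
$$
By Lemma \ref{L2} and \eqref{weight}, it follows that
$$
\|(v-k)_+\|_{q,U}\leq C\mu^{-\theta}\|h\one_{\{v>k\}}\|_{2,U}.
$$
Put $m(k):=\langle U\one_{\{v>k\}}\rangle$ and $M:=C\mu^{-\theta}(\|h\|_{2,U}+\|h\|_{d,U})$. The case $k=0$ gives $m(M)\leq1$. H\"older's inequality gives
$$
m(k')\leq\Big(\frac M{k'-k}\Big)^qm(k)^\beta\quad(k'>k),\qquad\beta:=q\Big(\frac12-\frac1d\Big)>1.
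$$
By Stampacchia's iteration, $m(k_*)=0$ for $k_*=(1+2^{\beta/(\beta-1)})M$. So $Uh\one_{\{v>k_*\}}=0$ a.e., and therefore $(v-k_*)_+=0$ everywhere.
\end{proof}

Set $\Theta(z,r):=r^{1-d}\langle|b|\one_{B_r(z)}\rangle$.

\begin{lemma}
\label{occ}
There is $r_0\in\,]0,1]$ such that, for $B=B_r(z)$, $r\leq r_0$, $x\in B$ and $f\geq0$,
\begin{equation}
\label{local}
\E_x\int_0^{\tau_B}f(X(t))dt\leq Cr\|f\one_B\|_d,\qquad\E_x\int_0^{\tau_B}|b(X(t))|dt\leq Cr\,\Theta(z,r)^{\frac1d},
\end{equation}
and $\E_z\tau_B\geq cr^2$. Moreover, for every weight $U$, all $x$, $h\geq0$ and $t\leq1$,
\begin{equation}
\label{global}
R_1(Uh)(x)\leq C\sup_z\|h\one_{B_1(z)}\|_{d,U},\qquad\E_x\int_0^t|b(X(s))|ds\leq C\sqrt t,
\end{equation}
and \eqref{K} holds with $C_{s,T}$ depending only on $d,\delta,s,T$.
\end{lemma}

\begin{proof}
$(\mathbf a)$ By Lemma \ref{sup} with $U=1$, we can fix $r_0$ so that $R_1\one_B\leq\frac12$ for every ball $B$ of radius $r_0$. Let $F\geq0$ be bounded and vanish outside such a ball. The bounded function $v(x)=\E_x\int_0^{\tau_B}F(X(t))dt$ satisfies
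$$
v(x)=\E_x\int_0^{\tau_B}e^{-t}(F+v)(X(t))dt\leq\sup R_1F+\tfrac12\sup v.
$$
So Lemma \ref{sup} and \eqref{weight} give \eqref{local} for $r=r_0$. Rescaling gives it for $r<r_0$.

$(\mathbf b)$ Let $\tau=\tau_{B_1(z)}$ and $t\leq1$. By Lemma \ref{sup},
$$
\PP_z[\tau\leq t]\leq\E_z|X(t\wedge\tau)-z|\leq eR_{1/t}(|b|\one_{B_1(z)})(z)+\sqrt{2dt}\leq Ct^\theta.
$$
Hence $\E_z\tau\geq c$, which rescales to $\E_z\tau_{B_r(z)}\geq cr^2$. Also $\E_ze^{-\tau}\leq1-c$, so for bounded $F\geq0$ the strong Markov property gives
$$
R_1F(z)\leq R_1(F\one_{B_1(z)})(z)+(1-c)\sup R_1F.
$$
Together with Lemma \ref{sup} and \eqref{weight}, this proves the first bound in \eqref{global}. The second follows by taking $U=|b|$, $h=1$ and rescaling.

$(\mathbf c)$ By Lemma \ref{L2}, $R_1$ is bounded $H^{-1/2}\to L^2$ and $L^2\to L^{2d/(d-2)}$. By \eqref{global}, it is bounded $L^q\to L^\infty$ for $q\geq d$. By interpolation, it is bounded $L^q\to L^{qd/(d-q)}$ for $2\leq q<d$. So there is $k=k(d)$ such that
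$$
\E_x\int_0^\infty\frac{t^{k-1}e^{-t}}{(k-1)!}F(X(t))dt=R_1^kF(x)\leq C\|F\|_{H^{-1/2}}
$$
for bounded compactly supported $F\geq0$. The Bessel kernel is positive, so the $H^{-1/2}$ norm is monotone on non-negative functions. Now \eqref{K} follows by monotone convergence.
\end{proof}

By \eqref{local}, $\E_x\tau_B\leq Cr^2$. So, by the strong Markov property, for compact $A\subset B$,
\begin{equation}
\label{hitocc}
\E_x\int_0^{\tau_B}\one_A(X(t))dt\leq Cr^2\,\PP_x[\sigma_A<\tau_B].
\end{equation}

\begin{lemma}
\label{hit}
There is $\kappa>0$ with the following property. If $r\leq r_0/2$ and $A\subset B_r(z)$ is a compact set with $|A|\geq\frac14|B_r|$, then
$$
\PP_x[\sigma_A<\tau_{B_{2r}(z)}]\geq\kappa\quad\text{for all }x\in B_{r/2}(z).
$$
\end{lemma}

\begin{proof}
We find a scale at which most segments avoid all the places where the drift is strong, and then steer the process along such a segment. Let $z=0$ and $a:=2^{-d-3}$.

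$(\mathbf a)$ \textit{There are $\eps,c_1\in\,]0,1[$ such that the following holds. If $3\rho\leq r_0$, $\Theta(y,3\rho)\leq\eps$, and $A'\subset\bar B_\rho(y)$ is compact with $|A'|\geq a|B_\rho|$, then $\PP_x[\sigma_{A'}<\tau_{B_{3\rho}(y)}]\geq c_1$ for all $x\in\bar B_{2\rho}(y)$.}

Indeed, solve $-\Delta\phi=\one_{A'}$ in $B=B_{3\rho}(y)$ with $\phi=0$ on $\partial B$. The bounds on the Green function of a ball give $\phi\geq c\rho^2$ on $\bar B_{2\rho}(y)$ and $|\nabla\phi|\leq C\rho$. By It\^o's formula and \eqref{local},
$$
\E_x\int_0^{\tau_B}\one_{A'}(X(t))dt=\phi(x)-\E_x\int_0^{\tau_B}(b\cdot\nabla\phi)(X(t))dt\geq(c-C\eps^{\frac1d})\rho^2.
$$
Fix $\eps$ small and apply \eqref{hitocc}.

$(\mathbf b)$ Let $\rho_k=2^{-k}r$ and $V=|b|\one_{B_{2r}}$. Expanding the square, and then using \eqref{weight}, we have
\begin{align*}
\sum_{k\geq2}\frac1{\rho_k}\int_{B_r}\Theta(y,3\rho_k)^2dy&\leq C\sum_{k\geq2}\rho_k^{1-d}\iint_{|y-y'|<6\rho_k}V(y)V(y')\,dydy'\\
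&\leq C\iint\frac{V(y)V(y')}{|y-y'|^{d-1}}dydy'\leq C\|V\|_{H^{-1/2}}^2\leq Cr^{d-1}.
\end{align*}
So, for any integer $N\geq1$, there is $\rho=\rho_k$ with $2\leq k\leq N+1$ such that
$$
\fint_{B_r}\Theta(y,3\rho)^2dy\leq\frac CN\,\frac\rho r.
$$

$(\mathbf c)$ Put $m:=2r/\rho\leq2^{N+2}$. For $x,y\in B_r$ let $x_j:=x+\frac jm(y-x)$, $0\leq j\leq m$. Call the pair $(x,y)$ good if $\Theta(x_j,3\rho)\leq\eps$ for all $j$. If $x$ and $y$ are independent and uniform in $B_r$, then each $x_j$ has density at most $2^d/|B_r|$. By $(\mathbf b)$ and Chebyshev's inequality, the proportion of pairs that are not good is at most
$$
(m+1)2^d\eps^{-2}\,\frac CN\,\frac\rho r\leq\frac{C'}N.
$$
The mean of $|A\cap B_\rho(y)|/|B_\rho|$ over $y\in B_r$ is at least $2^{-d}|A|/|B_r|\geq2a$. Hence the set $Y$ of those $y\in B_r$ at which this ratio is at least $a$ satisfies $|Y|\geq a|B_r|$. By Fubini's theorem, there is a compact $G\subset B_r$ with $|B_r\setminus G|\leq CN^{-1}|B_r|$, each point $x$ of which forms a good pair with some $y\in Y$.

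For such a pair, apply $(\mathbf a)$ successively to the sets $\bar B_\rho(x_1),\dots,\bar B_\rho(x_m)$ and $A\cap\bar B_\rho(y)$. All the balls involved lie in $B_{2r}$, so
$$
\PP_x[\sigma_A<\tau_{B_{2r}}]\geq c_1^{m+1},\qquad x\in G.
$$

$(\mathbf d)$ Let $x\in B_{r/2}$. By Lemma \ref{occ},
$$
\E_x\int_0^{\tau_{B_r}}\one_G(X(t))dt\geq\E_x\tau_{B_{r/2}(x)}-Cr|B_r\setminus G|^{\frac1d}\geq(c-CN^{-\frac1d})r^2.
$$
Fix $N$ large. Then $\PP_x[\sigma_G<\tau_{B_r}]\geq c_2>0$ by \eqref{hitocc}. By $(\mathbf c)$, we can take $\kappa=c_2c_1^{2^{N+2}+1}$.
\end{proof}

\begin{lemma}
\label{holder}
There are $\alpha,r_1>0$ such that $\|R_\mu f\|_{C^{0,\alpha}}\leq C\|f\|_\infty$ for $\mu\geq1$, and
\begin{equation}
\label{lower}
R_1f(z)\geq\tfrac\kappa2\inf_AR_1f
\end{equation}
whenever $f\geq0$, $r\leq r_1$, and $A$ is as in Lemma \ref{hit}.
\end{lemma}

\begin{proof}
Let $u=R_\mu f$. For $\sigma=\sigma_A\wedge\tau_{B_{2r}(z)}$ we have
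$$
u(x)=\E_xu(X(\sigma))+\E_x\int_0^\sigma(f-\mu u)(X(t))dt,\qquad|f-\mu u|\leq2\|f\|_\infty.
$$
Changing the sign of $u$ if necessary, we can choose $A$ so that on $A$ the function $u$ does not exceed the midpoint of its range over $\bar B_{2r}(z)$. Lemma \ref{hit} then gives
$$
\osc_{B_{r/2}(z)}u\leq\big(1-\tfrac\kappa2\big)\osc_{\bar B_{2r}(z)}u+Cr^2\|f\|_\infty,
$$
and the H\"older bound follows by iteration. For \eqref{lower}, note that $R_1f(z)\geq\E_ze^{-\sigma_A}\inf_AR_1f$ and $\E_ze^{-\sigma_A}\geq\kappa-\E_z\tau_{B_{2r}(z)}\geq\kappa-Cr^2$.
\end{proof}

We return to the singular drift $b$, and apply these lemmas to the $b_n$, with resolvents $R_\mu^n$.

\smallskip

\textit{Proof of} (\textit{i}). For every $\varphi\in H^{1/2}$,
\begin{equation}
\label{strong}
\langle|b-b_n|\varphi^2\rangle\to0,
\end{equation}
since this holds on $C_c^\infty$ and the forms are uniformly bounded. Let $f\in L^2\cap L^\infty$, $\mu\geq1$, $u_n=R_\mu^nf$ and $u=(\mu+\Lambda(b))^{-1}f$. Then
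$$
u_n-u=(\mu+\Lambda(b_n))^{-1}(b-b_n)\cdot\nabla u.
$$
By Lemma \ref{L2}, \eqref{weight} and \eqref{strong}, $u_n\to u$ in $H^{3/2}$. By Lemma \ref{holder}, the convergence is also uniform, and $u\in C_\infty$. For $f\in C_c^\infty$, \eqref{global} gives
$$
\sup_n\|\mu R_\mu^nf-f\|_\infty\leq\mu^{-1}\|\Delta f\|_\infty+C\mu^{-\frac12}\|\nabla f\|_\infty\to0\quad\text{as }\mu\to\infty.
$$
So the $R_\mu^n$ converge strongly in $C_\infty$ to a pseudo-resolvent with dense range. By the Trotter--Kato theorem, the semigroups converge to a Feller semigroup $T^t$. It does not depend on $\{b_n\}$, because $u$ does not.

By \eqref{global} and the Markov property, $\E^n_x\big(\int_s^t|b_n(X(r))|dr\big)^4\leq4!\,C^4(t-s)^2$ when $0<t-s\leq1$. Hence $\{\PP_x^n\}$ is tight in $C([0,\infty[,\R^d)$. The finite-dimensional distributions converge to those given by $T^t$, and (\textit{i}) follows.

\smallskip

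\textit{Proof of} (\textit{ii}) \textit{and} (\textit{iii}). By \eqref{global} with $U=1$, the expected occupation measures of $\PP^n_x$ over any $[s,T]$, $s\geq0$, have densities bounded in $L^{d'}$. Therefore they converge on all bounded, compactly supported Borel functions. By monotone convergence, \eqref{K} and the first bound in \eqref{global} hold for $\PP_x$. The choice $U=|b|$, $h=1$ gives the estimate in (\textit{ii}).

For $\phi\in C_c^\infty$ and a vector field $v$, put $M^v(t):=\phi(X(t))+\int_0^t(\Lambda(v)\phi)(X(s))ds$. Then $M^{b_n}$ is a $\PP_x^n$-martingale. Let $v$ be a mollification of $b$. It is bounded and continuous and satisfies \eqref{norm}, so $M^v(t)$ is a bounded continuous function of the path. By \eqref{global} with $U=\frac12|b_n-v|$,
$$
\E_x^n|M^{b_n}(t)-M^v(t)|\leq Ce^t\langle|b_n-v||\nabla\phi|^d\rangle^{\frac1d}.
$$
The same bound holds with $\E_x$, $b$ in place of $\E^n_x$, $b_n$. Letting $n\to\infty$, and then $v\to b$ in $L^1_\loc$, we see that $M^b$ is a $\PP_x$-martingale. So $\PP_x$ is the law of a weak solution.

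\smallskip

\textit{Proof of} (\textit{iv}). Let $X$ be a weak solution, with filtration $\mathcal F_t$, that satisfies \eqref{K}. Take $f\in C_c^\infty$, let $u_n,u$ be as above, and fix $s>0$. The mollifications of $u_n$ converge to $u_n$ in $W^{2,2}$ and in $C_b^1$. So \eqref{K} justifies It\^o's formula for $u_n(X(t))$, $t\geq s$, and
$$
e^{-\mu t}u_n(X(t))+\int_s^te^{-\mu r}\big(f+(b-b_n)\cdot\nabla u_n\big)(X(r))dr,\qquad t\geq s,
$$
is a martingale. By \eqref{K}, \eqref{weight}, \eqref{strong} and the convergence $u_n\to u$ in $H^{3/2}$,
$$
\E\int_s^t\big(|b-b_n||\nabla u_n|\big)(X(r))dr\leq C_{s,t}\sqrt2\,\langle|b-b_n||\nabla u_n|^2\rangle^{\frac12}\to0.
$$
Letting $n\to\infty$ and then $t\to\infty$, we obtain, for all $\mu\geq1$,
$$
\E\Big[\int_0^\infty e^{-\mu r}f(X(s+r))dr\,\Big|\,\mathcal F_s\Big]=u(X(s))=\int_0^\infty e^{-\mu r}T^rf(X(s))dr.
$$
By uniqueness of the Laplace transform, $\E[f(X(s+r))\mid\mathcal F_s]=T^rf(X(s))$. By continuity this extends to $s=0$. Hence $X$ has the law $\PP_x$, and Theorem \ref{thm1} is proved. \qed

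\smallskip

The next section needs one more property of $\PP_x$.

\begin{lemma}
\label{pos}
If $Z$ is compact and $|Z|>0$, then for every $x$ there is $t>0$ such that $\PP_x[X(t)\in Z]>0$.
\end{lemma}

\begin{proof}
The function $u(x)=\E_x\int_0^\infty e^{-t}\one_Z(X(t))dt$ is the uniform limit of $R_1^n\one_Z$. So it is continuous and satisfies \eqref{lower}. By Lemma \ref{L2}, $u(y)>0$ for some $y$. Suppose that $u$ has zeros, and let $z$ be a zero nearest to $y$. For small $r$, the set $B_r(z)\cap B_{|y-z|}(y)$ contains a compact $A$ with $|A|\geq\frac14|B_r|$. Then \eqref{lower} gives $u(z)>0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We construct a stationary solution $g$ of the Fokker--Planck equation that is too singular for \eqref{K}. Each step converts a fraction of order $\eps^2$ of a provisional flux $J$ into a true flux $\nu$, using a drift of Morrey norm $O(\eps)$.

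\begin{lemma}
\label{step}
There are $\eps_0,C>0$, depending only on $d$, with the following property. Let $1\leq p<d-1$, $0<\eps\leq\eps_0$, $\eta>0$ and $0\neq J\in C_c^\infty(B_1,\R^d)$. Then there exist $0\leq\theta\in C_c^\infty(B_1)$, fields $\nu,J'\in C_c^\infty(B_1,\R^d)$ with $J'\neq0$, and a bounded function $V\geq0$, such that
\begin{gather}
\Delta\theta+\dv(\nu+J')=\dv J,\qquad|\nu|\leq V\theta,\label{s1}\\
\|J'\|_1\leq(1-\eps^2)\|J\|_1,\qquad\|\nu\|_1\leq C\eps^2\|J\|_1,\label{s2}\\
\|V\|_{M_p}\leq C\eps,\qquad\|V\|_p+\|\theta\|_1\leq\eta,\qquad\|\theta\|_{\frac{2d}{d-1}}\geq\eta^{-1}.\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
Fix $\zeta=\zeta_0^2$, where $\zeta_0$ is smooth and supported in the unit ball of $\R^{d-1}$, and $\int\zeta=1$. Put $I:=\int|\nabla\zeta|^2/\zeta=4\int|\nabla\zeta_0|^2$, $K:=I+2$ and $\eps_0:=(2K)^{-1/2}$.

$(\mathbf a)$ First let $J=ae$, where $a\geq0$ and $e$ is a constant unit vector. Let $y\in\R^{d-1}$ be the coordinate orthogonal to $e$. For $0<w<\ell/2<1$ define
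$$
\psi(y):=\Big(\frac\ell w\Big)^{d-1}\sum_{j\in\mathbb Z^{d-1}}\zeta\Big(\frac{y-\ell j}w\Big).
$$
This function is $\ell$-periodic with mean $1$, and $w^2|\nabla\psi|^2/\psi$ has mean $I$. Let $\Psi:=\nabla_y\Delta_y^{-1}(\psi-1)$, computed on the torus. Then $\dv\Psi=\psi-1$. The mean of $|\Psi|$ is at most $C\ell$, because the gradient of the periodic Green function is integrable. Since $\Psi$ is constant in the direction $e$, the field
$$
E:=(e\cdot\nabla a)\Psi-(\Psi\cdot\nabla a)e
$$
satisfies $\dv E=\dv\big(a(\psi-1)e\big)$. With $\alpha:=1-K\eps^2\geq\frac12$, define
$$
\theta:=\eps wa\psi,\qquad\nu:=K\eps^2a\psi e,\qquad J':=\alpha a\psi e-\nabla\theta-E,\qquad V:=\frac{K\eps}w\one_{\{a\psi>0\}}.
$$
Then \eqref{s1} holds.

$(\mathbf b)$ Since $\nabla\psi$ is orthogonal to $e$,
$$
|\alpha\psi e-\eps w\nabla\psi|=\sqrt{\alpha^2\psi^2+\eps^2w^2|\nabla\psi|^2}\leq\alpha\psi+\eps^2\frac{w^2|\nabla\psi|^2}\psi.
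$$
If $h(y)\geq0$ is $\ell$-periodic with mean $\bar h$, then $\langle ah\rangle=\bar h(\langle a\rangle+O(\ell))$. The remaining terms of $J'$, namely $\eps w\psi\nabla a$ and $E$, have $L^1$ norm $O(\ell)$. Here the implied constants depend on $a$ but not on $w$. Consequently,
\begin{equation}
\label{gain}
\|J'\|_1\leq(1-2\eps^2)\langle a\rangle+O(\ell),\qquad\|\nu\|_1\leq K\eps^2\langle a\rangle+O(\ell).
\end{equation}

$(\mathbf c)$ Fix a small $\ell$ and let $w\to0$. Then $\|\theta\|_1=O(w)$ and $\|V\|_p=O(w^{\frac{d-1}p-1})\to0$. On the other hand, $\|\theta\|_{2d/(d-1)}\geq c\,w^{1-\frac{d^2-1}{2d}}\to\infty$, because $d\geq3$.

A ball of radius $r\leq\ell$ meets a bounded number of the tubes that carry $\psi$. Hence
$$
r\Big(\fint_{B_r(z)}V^p\Big)^{\frac1p}\leq C\eps\,\frac rw\min\Big(1,\frac wr\Big)^{\frac{d-1}p}\leq C\eps.
$$
For $r\geq\ell$ the left-hand side is at most $C\ell^{1-d/p}\|V\|_p$, which tends to $0$ with $w$. This gives \eqref{s3}.

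$(\mathbf d)$ Write a general $J$ as $\sum_ia_ie_i+J''$, with $\|J''\|_1\leq\frac14\eps^2\|J\|_1$. Here the sum is finite, the $e_i$ are unit vectors, and the non-zero functions $0\leq a_i\in C_c^\infty(B_1)$ have disjoint supports. Apply $(\mathbf a)$ to each $a_ie_i$, add the results, and include $J''$ in $J'$. Take $\ell$ so small that \eqref{gain} yields \eqref{s2} with strict inequalities, and that no ball of radius $\ell$ meets two of the supports. Then $(\mathbf c)$ yields \eqref{s3} for small $w$. If $J'=0$, replace it by a small non-zero divergence-free field.
\end{proof}

Take a divergence-free $0\neq J_0\in C_c^\infty(B_1,\R^d)$, and put $\eps_k:=\eps_0k^{-1/2}$, $p_k:=d-1-2^{-k}$. Apply Lemma \ref{step} to $J_{k-1}$ with parameters $p_k$, $\eps_k$ and $\eta_k\leq2^{-k}$. This produces $\theta_k,\nu_k,J_k,V_k$, $k\geq1$.

We choose $\eta_k$ together with radii $1=r_1>r_2>\cdots$. Let $N_k(r):=\sup_zr(\fint_{B_r(z)}V_k^{p_k})^{1/p_k}$. Given $r_k$, take $\eta_k$ so small that $N_k(r)\leq Cr^{1-d/p_k}\eta_k\leq2^{-k}$ for $r\geq r_k$. Then take $r_{k+1}$ so small that $N_k(r)\leq r\|V_k\|_\infty\leq2^{-k}$ for $r\leq r_{k+1}$. Each $r$ lies in at most one interval $]r_{k+1},r_k[$, so
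\begin{equation}
\label{tail}
\Big\|\sum_{k\geq m}V_k\Big\|_{M_{p_m}}\leq C\eps_m+2^{1-m}\to0\quad\text{as }m\to\infty.
\end{equation}

Since $\sum\eps_k^2=\infty$, \eqref{s2} gives $\|J_k\|_1\to0$. It also gives $\|\nu_k\|_1\leq C(\|J_{k-1}\|_1-\|J_k\|_1)$, so $\sum\|\nu_k\|_1<\infty$. Let $g_0(y):=e^{-\sqrt{1+|y|^2}}$, and define
$$
g:=g_0+\sum_k\theta_k\in L^1,\qquad b:=\frac1g\Big(\sum_k\nu_k-\nabla g_0\Big),
$$
with $b:=0$ on the null set where either series fails to converge absolutely. By \eqref{s1}, $|b|\leq1+\sum_kV_k$. So \eqref{tail} shows that $b\in\mathbf M_{p,\eps}$ for all $p<d-1$ and $\eps>0$. In particular, Theorem \ref{thm1} applies to $b$. Summing \eqref{s1} over $k$, we get
$$
|b|g\in L^1,\qquad\Delta g+\dv(bg)=\lim_k\dv(J_0-J_k)=0.
$$
By \eqref{s3}, $g\notin L^{2d/(d-1)}$.

Let $\mathbb Q$ be the measure on $C([0,1],\R^d)$ that the superposition principle assigns to $g/\langle g\rangle$. Let $\mathbb Q_y$ be its conditional law given $X(0)=y$. For a.e.\ $y$, this is the law of a weak solution starting at $y$, and $\E_{\mathbb Q_y}\int_0^1|b(X(t))|dt<\infty$. Suppose that $\mathbb Q_y=\PP_y$ on $[0,1]$ for a.e.\ $y$. Then \eqref{K} and the Sobolev inequality give, for $F\geq0$,
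$$
\frac{\langle Fg\rangle}{2\langle g\rangle}=\E_{\mathbb Q}\int_{1/2}^1F(X(t))dt\leq C\|F\|_{\frac{2d}{d+1}}.
$$
So $g\in L^{2d/(d-1)}$, which is false. Hence there is a compact set $Z$, $|Z|>0$, on which $\mathbb Q_y$ is a solution different from $\PP_y$ and $\E_{\mathbb Q_y}\int_0^1|b(X(t))|dt$ is bounded.

Now fix any $x$, and take $t$ from Lemma \ref{pos}. Follow $\PP_x$ up to time $t$. If $X(t)\in Z$, follow $\mathbb Q_{X(t)}$ for one unit of time. In both cases, continue afterwards with the family $\{\PP_y\}$. This concatenation is a weak solution of \eqref{sde}, and $\int_0^T|b(X(s))|ds$ has finite expectation for all $T$. Its conditional law given the past at time $t$ differs from $\PP_{X(t)}$ with positive probability. So its law is not $\PP_x$, and Theorem \ref{thm2} is proved. \qed

\section{Proof of Theorem \ref{thm3}}

For small $\eps$, Theorem \ref{thm1} applies by \eqref{adams1}. By Girsanov's theorem, adding a bounded drift does not affect uniqueness in law. So we may assume that $\|b\|_{M_p}\leq\eps$. Constants now depend only on $d$ and $p$.

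Let $X$ be any weak solution, with an arbitrary initial law $\pi$. Let $\sigma_n$ be the first time at which $\int_0^t|b(X(s))|ds$ reaches $n$. Define finite measures
$$
g(dy):=\E\int_0^{\sigma_n}e^{-t}\one_{dy}(X(t))dt,\qquad\nu:=bg.
$$
By It\^o's formula,
\begin{equation}
\label{fp}
\Delta g+\dv\nu=f:=g+\E\big[e^{-\sigma_n}\delta_{X(\sigma_n)}\big]-\pi,\qquad\|g\|\leq1,\quad\|f\|\leq2.
\end{equation}

$(\mathbf a)$ \textit{If $\eps$ is small, then for all $t>0$}
\begin{equation}
\label{flux}
Q_t|\nu|\leq C\eps\big(t^{-1}Q_tg+tP_t|f|\big).
\end{equation}
Indeed, fix $z$ and let $\eta(y)=Q_t(y-z)$. By \eqref{fp},
$$
\Delta(\eta g)=\dv(2g\nabla\eta-\eta\nu)+\omega,\qquad\omega:=\eta f+\nu\cdot\nabla\eta-g\Delta\eta.
$$
Testing with cutoffs that increase to $1$ shows that $\omega$ has total mass zero. So $\omega=\int(\delta_y-\delta_z)\omega(dy)$ is the divergence of a vector measure of norm at most $\int|y-z|\,|\omega|(dy)$. Also $|\nabla^j\eta|\leq C(t+|y-z|)^{-j}\eta$ for $j=1,2$. Apply Lemma A to $\eta g$, with $V=|b|$. By \eqref{poisson}, we get
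$$
Q_t|\nu|(z)\leq C\eps\big(Q_t|\nu|+t^{-1}Q_tg+tP_t|f|\big)(z).
$$
The first term on the right is finite and can be absorbed. This proves \eqref{flux}. Integrating \eqref{flux} at $t=1$, we obtain $\|\nu\|\leq C$.

$(\mathbf b)$ \textit{If $\eps$ is small, then $\|g\|_m\leq C$ for $m:=\frac{d-1}{d-2}$.}

By \eqref{poisson} and \eqref{fp},
$$
|\partial_tQ_tg|\leq tP_t|f|+CP_t|\nu|.
$$
In particular, $\|\partial_tQ_tg\|_1\leq C$ for $t\leq1$. Fix $s$ with $\frac d2<s'<d-1$. By \eqref{poisson}, $\|P_t|\nu|\|_s\leq C\|Q_t|\nu|\|_s$. So \eqref{flux} gives
$$
\|\partial_tQ_tg\|_s\leq C\eps t^{-1}\|Q_tg\|_s+Ct^{1-\frac d{s'}}.
$$
The last term is integrable at $0$, and $\|Q_1g\|_s\leq C$. By Gronwall's inequality, $\|Q_tg\|_s\leq Ct^{-C\eps}$ for $t\leq1$. Hence $\|\partial_tQ_tg\|_s\leq Ct^{-1-C\eps}$. Interpolation with the $L^1$ bound gives
$$
\|\partial_tQ_tg\|_m\leq Ct^{-(1+C\eps)\frac{s'}{d-1}}.
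$$
For small $\eps$ this is integrable on $]0,1]$, which proves $(\mathbf b)$.

$(\mathbf c)$ These bounds do not depend on $n$, and $\sigma_n\to\infty$ a.s. So the measure $\E\int_0^\infty e^{-t}\one_{dy}(X(t))dt$ has a density $g\in L^m$, and
$$
\langle g\,(1+\Lambda(b))u\rangle=\int u\,d\pi,\qquad u\in C_c^\infty.
$$
Since $m'=d-1<p$, \eqref{adams1} gives $\|b\cdot\nabla u\|_{m'}\leq C\eps\|(1-\Delta)u\|_{m'}$. For small $\eps$, the operator $1+\Lambda(b):W^{2,m'}\to L^{m'}$ is therefore an isomorphism, and $(1+\Lambda(b))C_c^\infty$ is dense in $L^{m'}$. So $g$ is determined by $\pi$.

The Morrey norm is invariant under $b\mapsto rb(r\,\cdot)$, so the same holds with $e^{-\mu t}$ in place of $e^{-t}$, for every $\mu>0$. Thus the initial law determines all one-time marginals. The class of weak solutions is stable under conditioning on the past and shifting time. Hence the standard argument of \cite[Theorem 4.4.2]{EK} yields uniqueness in law, and Theorem \ref{thm3} is proved. \qed

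\section*{Appendix: Proof of Lemma A}

The norms $\|\cdot\|_{M_p}$ increase with $p$, so we may assume that $p<d$. Fix $q\in\,]d-1,p[$. For $V\geq0$ with $\|V\|_{M_p}\leq1$, put $w_t:=t(P_tV^q)^{1/q}$. By Jensen's inequality and a dyadic decomposition of $P_t$,
$$
tP_tV\leq w_t\leq C.
$$
By \eqref{poisson}, $\|\partial_tQ_tg\|_1\leq C\|\nu\|$, so $g\in L^1$. By Fatou's lemma, it suffices to prove the lemma for $P_sg$, $P_s\nu$, $s>0$. We denote these again by $g$, $\nu$. Then
$$
\mathcal A:=\sup\{\langle Vg\rangle:V\geq0,\ \|V\|_{M_p}\leq1\}<\infty,
$$
and we must show that $\mathcal A\leq C\|\nu\|_1$. It is enough to estimate $\langle Vg\rangle$ for bounded, compactly supported $V$.

Put $g_t:=P_tg$, $\nu_t:=P_t\nu$, and
$$
H_t:=|\nu_t|+\frac{g_t}t,\qquad S(t):=\big\langle w_tH_t^{\frac1q}|\nu_t|^{\frac1{q'}}\big\rangle.
$$
Since $w_t\leq C_V\min(t,t^{1-d/q})$, H\"older's inequality shows that $\int_0^\infty S(t)\frac{dt}t<\infty$.

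Let $L\geq4$ be a large number, to be chosen later. Constants that depend on it are written $C_L$. For $t>0$ put $\tau:=t/L$ and
$$
N_t:=P_{t-\tau/2}|\nu_{\tau/2}|,\qquad\gamma_t:=N_t-|\nu_t|=\min_{|e|=1}P_{t-\tau/2}\big(|\nu_{\tau/2}|-e\cdot\nu_{\tau/2}\big)\geq0.
$$
We have $\langle\gamma_t\rangle=\|\nu_{t/2L}\|_1-\|\nu_t\|_1$, and $\|\nu_t\|_1$ is non-increasing in $t$. Therefore
\begin{equation}
\label{cancel}
\tag{$\star$}
\int_0^\infty\langle\gamma_t\rangle\frac{dt}t\leq\log(2L)\,\|\nu\|_1.
\end{equation}

$(\mathbf a)$ \textit{At every point,}
\begin{equation}
\label{point}
\tag{$\star\star$}
H_\tau\leq CL^{d-1}\log L\,\Big(N_t+\frac{g_t}t\Big)+C_L\gamma_t.
\end{equation}
The gain of almost one power of $L$ over the trivial bound comes from the positivity of $g$.

By translation and dilation, it suffices to take the point $0$ and $t=1$. Write $N,\gamma,\bar g$ for the values of $N_1,\gamma_1,g_1$ at $0$, and let $e$ be a minimizing direction in the formula for $\gamma$. Put $g'=g_{\tau/2}$, $\nu'=\nu_{\tau/2}$, $n=|\nu'|$. Since $|\nu'-ne|^2=2n(n-e\cdot\nu')$, we have
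$$
\int_{B_3}n\leq CN,\qquad\int_{B_3}g'\leq C\bar g,\qquad\int_{B_3}|\nu'-ne|\leq C\sqrt{N\gamma}.
$$
Fix $\chi\in C_c^\infty(B_3)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_2$. The function $\Phi(y):=(\tau^2+|y|^2)^{\frac{2-d}2}$ is superharmonic. Put $\Sigma:=\langle\chi\Phi n\rangle$. We use the identity
$$
\langle\nu'\cdot\nabla\phi\rangle=-\langle g'\Delta\phi\rangle
$$
with two test functions.

First take $\phi(y)=\chi(y)\int_0^1(1-s)\Phi(y+se)ds$. The integral is superharmonic in $y$. On $B_3\setminus B_2$, it and its gradient are bounded by $C$. Its derivative in the direction $e$ equals $-\Phi(y)+\int_0^1\Phi(y+se)ds$, and the last term is at most $CL^{d-3}\log L$. Thus
$$
-\Delta\phi\geq-C\one_{B_3},\qquad e\cdot\nabla\phi\leq-\chi\Phi+CL^{d-3}\log L\,\one_{B_3},\qquad|\nabla\phi|\leq C_L\one_{B_3}.
$$
Since $g'\geq0$, we conclude that
$$
\Sigma\leq CL^{d-3}\log L\cdot N+C\bar g+C_L\sqrt{N\gamma}.
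$$

Next take $\phi=\chi\cdot(-\Delta)^{-1}P_{\tau/2}$. By Newton's theorem, $|\nabla(-\Delta)^{-1}P_{\tau/2}|\leq C(\tau+|y|)^{1-d}$. So
$$
-\Delta\phi\geq\chi P_{\tau/2}-C\one_{B_3},\qquad|\nabla\phi|\leq CL\chi\Phi+C\one_{B_3}.
$$
Outside $B_2$ we have $P_{\tau/2}\leq CP_{1-\tau/2}$. It follows that
$$
g_\tau(0)=\langle P_{\tau/2}\cdot g'\rangle\leq C(L\Sigma+N+\bar g).
$$
Finally, $P_{\tau/2}\leq CL^2\Phi$, so $|\nu_\tau(0)|\leq C(L^2\Sigma+N)$. Altogether,
$$
H_\tau(0)\leq CL^2\Sigma+CL(N+\bar g).
$$
Insert the bound on $\Sigma$, and use $d-1\geq2$ and $C_L\sqrt{N\gamma}\leq N+C_L^2\gamma$. This proves \eqref{point}.

\smallskip

$(\mathbf b)$ Let $D$ be a cube of side $t$, and $x\in D$. By \eqref{harnack}, each of $N_t,g_t,\gamma_t$ varies on $D$ by at most a constant factor. For $\gamma_t$ this follows from its expression as a minimum. Also $\fint_Dh\leq CP_{t-\tau}h(x)$ for every $h\geq0$, so
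$$
\fint_Dw_\tau^q\leq CL^{-q}w_t(x)^q,\qquad\fint_D|\nu_\tau|\leq CN_t(x).
$$
By H\"older's inequality, \eqref{point} and the identity $N_t=|\nu_t|+\gamma_t$,
\begin{align*}
\fint_Dw_\tau H_\tau^{\frac1q}|\nu_\tau|^{\frac1{q'}}&\leq\Big(\sup_DH_\tau\fint_Dw_\tau^q\Big)^{\frac1q}\Big(\fint_D|\nu_\tau|\Big)^{\frac1{q'}}\\
&\leq C\big(L^{d-1-q}\log L\big)^{\frac1q}\,\Big[w_t(H_t+C_L\gamma_t)^{\frac1q}(|\nu_t|+\gamma_t)^{\frac1{q'}}\Big](x).
\end{align*}
Since $q>d-1$, we can fix $L$ so that the factor in front of the bracket is at most $\frac12$.

Expand the bracket by subadditivity of the powers. In the cross term $H_t^{1/q}\gamma_t^{1/q'}$, use $H_t^{1/q}\leq|\nu_t|^{1/q}+(g_t/t)^{1/q}$. Since $w_t\leq C$ and $|\nu_t|\leq H_t$, Young's inequality shows that, for any $\eta>0$, the bracket is at most
$$
\tfrac32w_tH_t^{\frac1q}|\nu_t|^{\frac1{q'}}+\eta\,w_t^q\,\frac{g_t}t+C_\eta\gamma_t.
$$
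Integrating over $x\in D$, and summing over a tiling of $\R^d$ by cubes, we get
$$
S(t/L)\leq\tfrac34S(t)+\eta\,t^{-1}\langle w_t^qg_t\rangle+C_\eta\langle\gamma_t\rangle.
$$

$(\mathbf c)$ By the semigroup property and \eqref{adams2},
$$
\int_0^\infty t^{-1}\langle w_t^qg_t\rangle\frac{dt}t=\int_0^\infty t^{q-2}\langle gP_{2t}V^q\rangle dt=C\big\langle g\,(-\Delta)^{-\frac{q-1}2}V^q\big\rangle\leq C\mathcal A.
$$
So, integrating the result of $(\mathbf b)$ against $dt/t$ and using \eqref{cancel},
$$
\int_0^\infty S(t)\frac{dt}t\leq C\eta\mathcal A+C_\eta\|\nu\|_1.
$$
On the other hand, $Q_tg\to0$ uniformly as $t\to\infty$. By \eqref{poisson}, $g=-\int_0^\infty t\dv\nu_t\,dt$ and $t|\dv\nu_t|\leq CP_{t/2}|\nu_{t/2}|$. Hence
$$
\langle Vg\rangle\leq C\int_0^\infty\langle|\nu_t|P_tV\rangle dt\leq C\int_0^\infty S(t)\frac{dt}t\leq C\eta\mathcal A+C_\eta\|\nu\|_1.
$$
Take the supremum over $V$ and choose $\eta$ small. This gives $\mathcal A\leq C\|\nu\|_1$. \qed

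\end{document}
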